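\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Largest Krylov sector of dipole-conserving chains]{The size of the largest Krylov sector of a dipole-conserving chain at every filling and polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bbp}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{abstract}
We study Hilbert space fragmentation in chains with finite on-site dimension $d$ and range-$k$ gates conserving charge and dipole moment, where $(d-1)(k-2)\ge3$. For every filling $\nu$ and every polarization $\xi$, we compute the exponential growth rate of the largest Krylov sector. The phase boundary consists of two explicit parabolic arcs $\xi=\xi_c(\nu)$. For $\xi<\xi_c$, one Krylov sector contains all but an exponentially small fraction of the symmetry sector. For $\xi>\xi_c$, the largest Krylov sector has the entropy of an explicit shorter chain. The resulting order parameter is continuous, as conjectured at $\xi=0$ by Classen-Howes, Senese and Prakash. For $\xi>0$, the transition does not occur when the local density reaches its critical value, contrary to an earlier prediction.
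\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}
Local dynamics that conserve both a charge and its dipole moment split the state space into exponentially many invariant pieces, called Krylov sectors. This phenomenon is known as Hilbert space fragmentation \cite{KHN,SRVKP}, and it is a basic mechanism by which a system without disorder can fail to thermalize. The standard model is a chain of $L$ sites whose basis states are the words
\[
n=(n_1,\dots,n_L)\in\{0,1,\dots,q\}^L,\qquad q=d-1.
\]
A \emph{move} is any change of the letters in an interval of at most $k$ sites which preserves
\begin{equation}\label{A1}
N=\sum_{i=1}^L n_i\qquad\text{and}\qquad X=\sum_{i=1}^L i\,n_i.
\end{equation}
The words with given $(N,X)$ form a \emph{symmetry sector}, of size $D$. Its connected components under moves are the Krylov sectors, and $D_{\max}$ is the size of the largest one. We put
\[
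m=k-2,\qquad \kappa=qm-1,\qquad \nu_c=1/m,
\]
and assume $q<\infty$ and $qm\ge3$ throughout. This leaves out only $(d,k)=(2,3),(2,4),(3,3)$, which have no transition \cite{CSP}. The thermodynamic limit is described by the filling and the polarization,
\begin{equation}\label{A2}
\frac NL\to\nu\in(0,q),\qquad \frac{|X-N(L+1)/2|}{L^2}\to\xi\in\Big[0,\frac{\nu(q-\nu)}{2q}\Big).
\end{equation}
The upper limit for $\xi$ is the polarization of a word with all particles packed at one end.

The ratio $D_{\max}/D$ was introduced in \cite{KHN,SRVKP} to distinguish weak from strong fragmentation. Morningstar, Khemani and Huse \cite{MKH} found numerically that it undergoes a transition as $\nu$ varies. They also predicted that in polarized sectors, where the equilibrium density is not uniform, freezing occurs where the local density reaches its critical value. For $d=\infty$, Pozderac, Speck, Feng, Huse and Skinner \cite{PSFHS} identified the critical filling $\nu_c$. For $k=3$ and $\xi=0$ they computed the size of the sector that they conjectured to be the largest. The closest work to ours is that of Classen-Howes, Senese and Prakash \cite{CSP}. For every $d$ they proved that $D_{\max}/D$ is exponentially small when $\xi=0$ and $\nu<\nu_c$, and they gave numerical evidence for weak fragmentation above $\nu_c$. They also considered strong fragmentation in polarized sectors. They conjectured that the exponent $\lim L^{-1}\log(D_{\max}/D)$ is a continuous order parameter. These works leave the following questions.

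\begin{itemize}
\item (Q1) What is the exponential growth rate of $D_{\max}$ in a general symmetry sector? Is it continuous across the transition?
\item (Q2) Where is the phase boundary in the $(\nu,\xi)$ plane?
\item (Q3) Is this boundary determined by the local equilibrium density?
\end{itemize}

To answer them, we sum the conservation law once and work with the partial sums of a word. A move then only transfers height between nearby points, and the order structure of the line becomes available. On one side this gives a lattice of mutually connected words. On the other it gives conserved inequalities for partial sums. The two descriptions match exactly.

There are three main results. First, let
\begin{equation}\label{A3}
x=\nu,\qquad y=q-\nu,\qquad \alpha=\frac{xy}{2q}-\xi,\qquad r=\sqrt{2q\kappa\alpha},
\end{equation}
and let $S(x,y,\alpha)=\lim L^{-1}\log D$ be the entropy of the symmetry sector, given by \eqref{B3} below. We prove (Theorem \ref{T4.1}) that
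\[
\lim_{L\to\infty}\frac1L\log D_{\max}=S(x_*,y_*,\alpha_*),
\]
where
\begin{equation}\label{A4}
x_*=\min\{x,r,\kappa y\},\qquad y_*=\min\{y,r,\kappa x\},\qquad \alpha_*=\min\Big\{\alpha,\frac{x_*y_*}{2q}\Big\}.
\end{equation}
Second, the phase boundary is
\begin{equation}\label{A5}
\xi_c(\nu)=\frac1{2\kappa}\min\big\{(q-\nu)(m\nu-1),\ \nu(m(q-\nu)-1)\big\}.
\end{equation}
The quantity $1-D_{\max}/D$ is exponentially small for $\xi<\xi_c$, and $D_{\max}/D$ is exponentially small for $\xi>\xi_c$ (Theorem \ref{T3.1} and Corollary \ref{C4.1}). Third, the order parameter is continuous, while the answer to (Q3) is negative (Corollaries \ref{C5.1} and \ref{C5.2}).

Section \ref{sec:2} introduces heights and the entropy. Section \ref{sec:3} treats the weakly fragmented regime. Section \ref{sec:4} bounds an arbitrary Krylov sector and proves the formula for $D_{\max}$. Section \ref{sec:5} compares unpolarized and polarized sectors, and Section \ref{sec:6} is a summary. Two probabilistic lemmas are proved in the appendices.

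\section{Preliminary}\label{sec:2}
In this section we rewrite the model in terms of partial sums and record the facts about symmetry sectors that we need.

\subsection{Derivation of the height formulation}
As in \cite{MPHC,PSFHS}, the \emph{height} of a word is $h_b=n_1+\dots+n_b$ for $0\le b\le L$. Let $H=qL-N$ be the number of holes. The \emph{area} of the word is
\begin{equation}\label{B1}
A=\sum_{b=0}^L\big(\min\{qb,N\}-h_b\big)=\sum_{b=0}^L\min\{qb-h_b,\ N-h_b\}.
\end{equation}
Thus $A=X-X_{\min}$, where $X_{\min}=N^2/(2q)+O(L)$ is the dipole moment of the word with all particles packed to the left. We label symmetry sectors by $(L,N,A)$.

The last summand in \eqref{B1} is the smaller of the number of holes to the left of the bond $b$ and the number of particles to its right. Hence deleting a letter never increases $A$. Adding $q$ at the left end, or $0$ at the right end, leaves $A$ unchanged.

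Let $e_b$ be the unit height at $b$, for $0<b<L$. If $h$ and $h+e_a-e_b$ are both heights of words and $|a-b|\le m$, then these words differ by a move.

Moves commute with reflection and with the involution
\begin{equation}\label{B2}
n_i^*=q-n_{L+1-i},
\end{equation}
which exchanges $N$ and $H$ and preserves $A$. By reflection we may assume $X\le N(L+1)/2$ in \eqref{A2}. Then $A/L^2\to\alpha$, with $\alpha$ as in \eqref{A3}.

\subsection{Preliminary concepts and the size of a symmetry sector}
\begin{definition}[\cite{KHN,SRVKP}]
A sequence of symmetry sectors is weakly fragmented if $D_{\max}/D\to1$, and strongly fragmented if $D_{\max}/D\to0$.
\end{definition}

Put
\[
\Lambda(\mu)=\log\sum_{j=0}^qe^{j\mu},\qquad s(\rho)=\inf_\mu\big(\Lambda(\mu)-\mu\rho\big)\quad(0\le\rho\le q).
\]
Then $s(0)=s(q)=0$ and $\Lambda'(-\mu)=q-\Lambda'(\mu)$. For $x,y>0$, $0<\alpha<xy/q$ and $\ell=(x+y)/q$, define
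\begin{equation}\label{B3}
S(x,y,\alpha)=\max\Big\{\int_0^\ell s(\rho)\,dt:\ 0\le\rho\le q,\ \int_0^\ell\rho\,dt=x,\ \int_0^\ell t\rho\,dt=\alpha+\frac{x^2}{2q}\Big\}.
\end{equation}
Note that $S(\lambda x,\lambda y,\lambda^2\alpha)=\lambda S(x,y,\alpha)$. The next lemma is a routine form of the equivalence of ensembles. Its proof is in Appendix \ref{app:A}.

\begin{lemma}\label{L2.1}
The following assertions hold.
\begin{enumerate}[(i)]
\item The unique maximizer in \eqref{B3} is $\rho(t)=\Lambda'(\mu-\beta t)$, where $(\mu,\beta)$ depends smoothly on $(x,y,\alpha)$, and
\[
S=\int_0^\ell\Lambda(\mu-\beta t)\,dt-\mu x+\beta\Big(\alpha+\frac{x^2}{2q}\Big).
\]
Moreover, $\beta$ has the sign of $xy/(2q)-\alpha$.
\item Suppose $x'\le x$, $y'\le y$, $\alpha'\le\alpha\le xy/(2q)$ and $\alpha'\le x'y'/(2q)$. Then $S(x',y',\alpha')\le S(x,y,\alpha)$, with strict inequality if $(x',y')\ne(x,y)$.
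\item Suppose $(N/L,H/L,A/L^2)\to(x,y,\alpha)$. Then $\log D=LS(x,y,\alpha)+o(L)$. The product measure with $\bbp(n_i=j)\propto e^{j(\mu-\beta i/L)}$ is constant on the symmetry sector and gives it mass $e^{-o(L)}$.
\end{enumerate}
\end{lemma}

\subsection{Notations}
We write $u\sim v$ if the words $u,v$ are connected by moves. Words are concatenated by juxtaposition, and $j^i$ is the letter $j$ repeated $i$ times. A sequence of symmetry sectors has \emph{type} $(x,y,\alpha)$ if $(N/L,H/L,A/L^2)\to(x,y,\alpha)$. We always take $0<\alpha\le xy/(2q)$. A direct computation gives
\begin{equation}\label{B4}
2q\kappa\alpha-\max\{x,y\}^2=2q\kappa\big(\xi_c(\nu)-\xi\big).
\end{equation}
The \emph{moments} of a word of length $\ell$ are $(N/\ell,A/\ell^2)$.

\section{Weakly fragmented regime}\label{sec:3}
In this section we single out a class of mutually connected words. We then show that for $\xi<\xi_c$ almost every word is connected to this class.

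\begin{definition}\label{D3.1}
A word is \emph{layered} if every block of $m$ consecutive $q$'s is preceded only by $q$'s, and every block of $m$ consecutive $0$'s is followed only by $0$'s. A word is \emph{molten} if it is connected to a layered word.
\end{definition}

Both properties are invariant under \eqref{B2}. In terms of heights, a word is layered if and only if
\begin{equation}\label{C1}
\begin{aligned}
&h_b\ge h_{b-1},&&h_b\ge h_{b+1}-q,\\
&h_b\ge\min\{h_{b-m}+1,\,N\},\qquad&&h_b\ge\min\{h_{b+m}-qm+1,\,qb\},
\end{aligned}
\end{equation}
whenever the indices are in range. Each condition has the form $h_b\ge F(h_c)$ with $F$ nondecreasing. So the layered heights with given length and $N$ are closed under pointwise maximum.

\subsection{Connectivity of layered words}
The first lemma adapts a standard exchange argument from discrete convex analysis \cite{Mu}.

\begin{lemma}\label{L3.1}
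Let $h,h'$ be layered heights with the same length and the same $N$.
\begin{enumerate}[(i)]
\item If $h_b>h'_b$ for some $b$, then $h-e_b$ is layered for one such $b$.
\item If $h_a<h'_a$ for some $a$, then $h+e_a$ is layered for one such $a$.
\item There is a path of layered heights from $h$ to $h'$, with steps $\pm e_b$, which changes only coordinates where $h$ and $h'$ differ.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Among the maximizers of $h_b-h'_b$, choose $b$ to maximize $h_b-qb/2$. If $h-e_b$ is not layered, then one of the conditions \eqref{C1} with left side $h_b$ is an equality for $h$. Thus $h_b\le h_c+\gamma$ for one of the pairs
\[
(c,\gamma)=(b-1,0),\quad(b+1,-q),\quad(b-m,1),\quad(b+m,1-qm).
\]
Since $h'_b<h_b\le\min\{qb,N\}$, the same condition for $h'$ gives $h'_b\ge h'_c+\gamma$. So $c$ also maximizes $h-h'$. In all four cases $\gamma<q(b-c)/2$, because $qm>2$. Hence $h_c-qc/2>h_b-qb/2$, a contradiction.

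(ii), (iii) By (i), we can descend from $\max\{h,h'\}$ to $h$, and also to $h'$, by unit steps through layered heights. Joining the two paths gives (iii). The last step of the first path gives (ii).
\end{proof}

Call a bond $a$ \emph{open} for a word with height $g$ if $g+e_a$ is the height of a word, that is, if $n_a<q$ and $n_{a+1}>0$.

\begin{lemma}\label{L3.2}
If $g$ is layered and $a,b$ are open, then $g+e_a\sim g+e_b$. Consequently, all layered words of a symmetry sector belong to one Krylov sector.
\end{lemma}
\begin{proof}
$\bullet$ (Step 1) We may assume that $a<b$ are consecutive open bonds and that $b-a>m$. Since $n_a<q$ and $n_{b+1}>0$, the sites $a+1,\dots,b$ contain no $m$ consecutive $q$'s and no $m$ consecutive $0$'s.

Let $c+1$ be the first of these sites with a letter less than $q$. Then $c-a\le m-1$. The bonds between $a$ and $b$ are not open, so successively $n_{c+2}=\dots=n_b=0$. Hence $b-c\le m$. Together with $b-a>m$, these bounds give $c>a$ and $b-c\ge2$.

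We claim that $g+e_a-e_c+e_b$ is the height of a word. It is obtained by adding a particle at each of the sites $a,c+1,b$ and removing one at each of $a+1,c,b+1$. Since $n_c=q$ and $n_{c+1}<q$, this can fail only if $c=a+1$ and $q=1$. In that case $n_{c+1}=\dots=n_b=0$ is a block of at least $m$ zeros, which is excluded. Therefore
\[
g+e_a\ \to\ g+e_a-e_c+e_b\ \to\ g+e_b
\]
is a sequence of two moves.

$\bullet$ (Step 2) Let $h\ne h'$ be layered and in the same symmetry sector, so that $\sum h_b=\sum h'_b$. By Lemma \ref{L3.1}, there is $b$ with $h_b>h'_b$ such that $g=h-e_b$ is layered. There is then $a$ with $g_a<h'_a$ such that $g+e_a$ is layered. By Step 1, $h\sim g+e_a$, and the $\ell^1$ distance to $h'$ has dropped by two. Induction finishes the proof.
\end{proof}

\subsection{Growth of a molten interval}
Let $\cG$ be the open set of pairs $(\nu,\alpha)$ with $\nu_c<\nu<q-\nu_c$ and
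\begin{equation}\label{C2}
\frac{\max\{\nu,q-\nu\}^2}{2q\kappa}<\alpha<\frac{\nu(q-\nu)}{2q}+\frac{(\nu-\nu_c)(q-\nu_c-\nu)}{2(q-2\nu_c)}.
\end{equation}

\begin{lemma}\label{L3.3}
For each compact $\cK\subset\cG$ there is $\ell_0$ with the following property. If $u$ is molten, has length $\ell\ge\ell_0$ and has moments in $\cK$, then $uj$ and $ju$ are molten for every letter $j$.
\end{lemma}
\begin{proof}
The set $\cG$ is invariant under $\nu\mapsto q-\nu$, so by \eqref{B2} it suffices to treat $uj$. Define the word $\sigma=10$ if $m\ge2$, and $\sigma=211$ if $m=1$.

$\bullet$ (Step 1) Let $v$ be layered and end with $\sigma$. Then $vj$ is layered, unless $m=1$ and $j=q$. In that case $q\ge3$, and the two moves
\[
(2,1,1,q)\to(2,0,3,q-1)\to(1,2,2,q-1)
\]
produce a layered word. By Lemma \ref{L3.2}, it remains to find a layered word ending with $\sigma$ in the symmetry sector of $u$.

$\bullet$ (Step 2) Consider the two left-infinite words
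\[
\cdots(1\,0^{m-1})(1\,0^{m-1})\,\sigma\qquad\text{and}\qquad\cdots\big(q^{m-1}(q-1)\big)\big(q^{m-1}(q-1)\big)\,\sigma.
\]
Neither contains $m$ consecutive $0$'s or $m$ consecutive $q$'s. Let $f,f'$ be the heights of their last $\ell$ letters, shifted so that $f_\ell=f'_\ell=N$. Then
\[
f_b=N-\nu_c(\ell-b)+O(1),\qquad f'_b=N-(q-\nu_c)(\ell-b)+O(1).
\]
Set
\[
h^{(1)}_b=\min\{qb,f_b\},\qquad h^{(2)}_b=\max\{\lfloor b/m\rfloor,f'_b\}.
\]
The sequences $f$, $f'$ and $\lfloor b/m\rfloor$ have increments in $[0,q]$ and $m$-step increments in $[1,qm-1]$. So both $h^{(1)}$ and $h^{(2)}$ satisfy \eqref{C1}. Since $N/\ell$ stays in a compact subset of $(\nu_c,q-\nu_c)$, for large $\ell$ both start at $0$, end at $N$, and describe words ending with $\sigma$.

Computing areas of triangles, we find that the areas of $h^{(1)}$ and $h^{(2)}$ are, up to $O(\ell)$,
\[
\frac{H^2}{2q\kappa}\qquad\text{and}\qquad\frac{NH}{2q}+\frac{(N-\nu_c\ell)((q-\nu_c)\ell-N)}{2(q-2\nu_c)}.
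\]
By \eqref{C2}, the area of $u$ lies between them for large $\ell$. The path of Lemma \ref{L3.1}(iii) consists of layered words ending with $\sigma$, and it takes every intermediate area.
\end{proof}

The word $h^{(1)}$ is, apart from its ending, an extended state with a pile-up at the boundary in the sense of \cite{CSP}. The idea that an active region grows by absorbing its neighbors appears in \cite{MKH}. To start the growth we use the next lemma, which is proved in Appendix \ref{app:B}.

\begin{lemma}\label{L3.4}
For each $\nu_0\in(\nu_c,q-\nu_c)$ there is $\delta>0$ with the following property. Suppose $n_1,\dots,n_\ell$ are independent, have means within $\delta$ of $\nu_0$, and take each value with probability at least $p_0>0$. Then the word is molten with probability at least $1-Ce^{-c_0\ell}$, where $C,c_0>0$ depend only on $q,m,\nu_0,p_0$.
\end{lemma}

In a polarized sector the growth must cross regions whose density lies outside $(\nu_c,q-\nu_c)$. The following lemma provides an order in which this can be done. Let $\rho$ be the maximizer in \eqref{B3} with $x+y=q$. For an interval $J\subset[0,1]$ put
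\[
x_J=\int_J\rho,\qquad y_J=\int_J(q-\rho),\qquad \alpha_J=\frac1q\iint_{t'<t,\ t',t\in J}(q-\rho(t'))\rho(t)\,dt'dt.
\]
Then $(x_J/|J|,\alpha_J/|J|^2)$ are the limiting moments of a word that follows the profile $\rho$ on $J$. In particular $\alpha_{[0,1]}=\alpha$.

\begin{lemma}\label{L3.5}
Suppose $\xi<\xi_c(\nu)$. There is a continuous increasing family of intervals $J_\tau$, $\tau_0<\tau\le\tau_1$, whose limiting moments all lie in $\cG$. It satisfies $J_{\tau_1}=[0,1]$, and it shrinks as $\tau\downarrow\tau_0$ to a point $t_0$ with $\rho(t_0)\in(\nu_c,q-\nu_c)$.
\end{lemma}
\begin{proof}
The profile $\rho$ is nonincreasing, so $\alpha_J\le x_Jy_J/(2q)$ for every $J$. It therefore suffices to check that
\begin{equation}\label{C3}
2q\kappa\alpha_J>\max\{x_J,y_J\}^2.
\end{equation}
Indeed, \eqref{C3} then gives $\kappa x_J>y_J$ and $\kappa y_J>x_J$, which means $\nu_c<x_J/|J|<q-\nu_c$. By \eqref{B4}, inequality \eqref{C3} holds for $J=[0,1]$.

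If $\beta=0$, then $\rho$ is constant and we take $J_\tau=[0,\tau]$. If $\beta>0$, put $t_*=\mu/\beta$, so that $\rho(t_*+\tau)+\rho(t_*-\tau)=q$. By \eqref{B2} we may assume $t_*\le1/2$. Take
\[
J_\tau=[0,1]\cap[t_*-\tau,t_*+\tau],\qquad\tau_0=\max\{0,-t_*\},\qquad\tau_1=1-t_*.
\]
Then $x_{J_\tau}\le y_{J_\tau}$, so we must show that $G(\tau)=2q\kappa\alpha_{J_\tau}-y_{J_\tau}^2$ is positive. Differentiating gives
\begin{equation}\label{C4}
G'(\tau)=
\begin{cases}
2y_{J_\tau}\big(2\kappa\rho(t_*+\tau)-q\big),&\tau<t_*,\\
2qy_{J_\tau}\big(m\rho(t_*+\tau)-1\big),&\tau>t_*.
\end{cases}
\end{equation}
Now $\rho$ is strictly decreasing and $q/(2\kappa)<1/m$. So once $G'$ is nonpositive, it is negative afterwards. Since $G(\tau_0+)=0$ and $G(\tau_1)>0$, we conclude that $G>0$ on $(\tau_0,\tau_1]$.

Finally, $\rho(t_0)=q/2$ if $t_*\ge0$. Otherwise $t_0=0$ and $\nu_c<\nu\le\rho(0)\le q/2$.
\end{proof}

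\subsection{Conclusion}
\begin{theorem}\label{T3.1}
Suppose the symmetry sectors have type $(x,y,\alpha)$ with $2q\kappa\alpha>\max\{x,y\}^2$, that is, $\xi<\xi_c(\nu)$. Then there is $c_0>0$ such that, for all large $L$,
\[
D_{\max}\ge(1-e^{-c_0L})\,D.
\]
The largest Krylov sector is the one containing the layered words.
\end{theorem}
\begin{proof}
Draw a word from the product measure of Lemma \ref{L2.1}(iii). Let $J_\tau$ and $t_0$ be given by Lemma \ref{L3.5}, and let $\delta$ be given by Lemma \ref{L3.4} for $\nu_0=\rho(t_0)$. Fix $\tau'>\tau_0$ such that $|\rho-\nu_0|<\delta$ on $J_{\tau'}$. The limiting moments of $J_\tau$, $\tau'\le\tau\le\tau_1$, form a compact subset of $\cG$. Let $\cK\subset\cG$ be a compact neighborhood of it.

Fix $\varepsilon>0$. By Lemma \ref{L3.4} and Hoeffding's inequality, outside an event of exponentially small probability the subword on $LJ_{\tau'}$ is molten and
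\[
\max_b\Big|h_b-L\int_0^{b/L}\rho\Big|\le\varepsilon L.
\]
Enlarge $LJ_{\tau'}$ to the whole chain one site at a time, staying within $O(1)$ of the intervals $LJ_\tau$. If $\varepsilon$ is small and $L$ is large, each of these subwords has moments in $\cK$. By Lemma \ref{L3.3} and induction, the whole word is molten.

By Lemma \ref{L2.1}(iii), the non-molten words are therefore an exponentially small fraction of the symmetry sector. By Lemma \ref{L3.2}, the molten ones form a single Krylov sector.
\end{proof}

\section{Strongly fragmented regime}\label{sec:4}
In this section we bound the size of an arbitrary Krylov sector. We construct a conserved quantity and use it to compress the words of the sector.

\subsection{A conserved barrier}
Let $p_1\le\dots\le p_N$ be the positions of the particles, and put
\[
z_j=p_j-mj,\qquad P_l=\sum_{j\le l}z_j\quad(0\le l\le N).
\]
A superscript $0$ refers to the word packed to the left, so $p_j^0=\lceil j/q\rceil$. Every word satisfies $p_j\ge p^0_j$. Hence $P\ge P^0$, and $P_N-P^0_N=A$.

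\begin{definition}
A \emph{barrier} is a function $V:\{0,\dots,N\}\to\mathbb Z$ such that, for each $0<l<N$, either $V_l\le P^0_l$ or $V_{l-1}-2V_l+V_{l+1}\ge0$.
\end{definition}

The function $P^0$ is a barrier, and the maximum of two barriers is a barrier. So each word has a greatest barrier $W$ with $W\le P$, and $W\ge P^0$. This is a variant, taking the left wall and the exclusion rule into account, of the fully extended state of \cite{PSFHS,CSP}.

\begin{lemma}\label{L4.1}
The barrier $W$ is the same for all words of a Krylov sector.
\end{lemma}
\begin{proof}
Moves are reversible, so it suffices to show that a barrier $V\le P$ also satisfies $V\le P'$ after a move. Let the window of the move contain the particles $i+1,\dots,i'$. Then $P'_l=P_l$ unless $i<l<i'$.

Suppose $P'_l<V_l$. Let $(a,b)$ be the maximal interval containing $l$ on which $P'<V$, so that $i\le a<b\le i'$. On $(a,b)$ we have $V>P^0$, so $V$ is convex on $[a,b]$. Since $V\le P'$ at $a$ and $b$,
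\[
V_l-P'_l\le\frac{(b-l)P'_a+(l-a)P'_b}{b-a}-P'_l=\frac1{b-a}\sum_{a<j\le l<j'\le b}(z'_{j'}-z'_j).
\]
These particles lie in $m+2$ consecutive sites, so $z'_{j'}-z'_j\le m+1-m(j'-j)$. This is at most $1$ for the pair $(j,j')=(l,l+1)$, and at most $0$ for all other pairs. Hence $V_l-P'_l\le1/2$, which is impossible for a positive integer.
\end{proof}

\subsection{Compression of a Krylov sector}
Fix a Krylov sector $K$. A site $t$ of a word $n\in K$ is \emph{left-forced} if all words of $K$ that agree with $n$ to the left of $t$ also agree with it at $t$. Right-forced sites are defined in the same way.

\begin{lemma}\label{L4.2}
Each word of $K$ has at least
\[
\frac1q\Big(H-\min\big\{\kappa N,\ \sqrt{2q\kappa A}+\kappa\big\}\Big)-3
\]
left-forced zeros, and at least that many right-forced zeros.
\end{lemma}
\begin{proof}
$\bullet$ (Step 1) Raising an endpoint value preserves the barrier property, so $W_0=P_0$ and $W_N=P_N$. Let $l_0$ be the last index with $W_{l_0}=P^0_{l_0}$, and put $M=N-l_0$ and $w_j=W_j-W_{j-1}$. Then
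\[
\gamma_l:=w_{l+1}-w_l\ge0\qquad(l_0<l<N),
\]
and $w_{l_0+1}\ge z^0_{l_0+1}+1$ if $M>0$. For $j>l_0$ this gives
\[
w_j-z^0_j\ge z^0_{l_0+1}-z_j^0+1\ge\frac\kappa q(j-l_0-1).
\]
Summing over $j>l_0$, we get $A\ge\kappa M(M-1)/(2q)$. Hence
\begin{equation}\label{D1}
\kappa M\le\min\big\{\kappa N,\ \sqrt{2q\kappa A}+\kappa\big\}.
\end{equation}

$\bullet$ (Step 2) Put $E_{l_0}=\lceil l_0/q\rceil$ and $E_j=w_j+mj$ for $j>l_0$. These numbers depend only on $K$. Call $l\in[l_0,N]$ a \emph{contact} of a word if $P_l=W_l$. Use the conventions $p_0=0$ and $p_{N+1}=L+1$. At a contact $l$, the inequality $P\ge W$ gives
\begin{equation}\label{D2}
p_l\le E_l,\qquad\text{and}\qquad p_{l+1}\ge E_{l+1}\quad\text{if }l<N.
\end{equation}
For $l=l_0$, the first inequality holds because $P_{l_0}=P^0_{l_0}$ forces the first $l_0$ particles to be packed.

On any interval of non-contacts inside $(l_0,N)$, the $\gamma_l$ sum to at most $1$. Otherwise we could raise $W$ by one, either at a point with $\gamma_l\ge2$ or on an interval $[l,l']$ with $\gamma_l,\gamma_{l'}\ge1$. This would give a larger barrier below $P$.

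Let $i<l$ be consecutive contacts. If $l=i+1$, then $p_l=E_l$. If $l\ge i+2$, then
\[
p_{i+1}>E_{i+1},\qquad p_l<E_l,\qquad E_l-E_{i+1}\le m(l-i-1)+1.
\]
In either case,
\begin{equation}\label{D3}
\text{each of }[E_{i+1},p_l]\text{ and }[p_{i+1},E_l]\text{ contains at most }m(l-i)\text{ sites}.
\end{equation}

Let $l_1$ be the first contact. We claim that
\begin{equation}\label{D4}
E_{l_1}\le\lceil l_0/q\rceil+m(l_1-l_0)+2.
\end{equation}
This is clear if $l_1=l_0$. Otherwise $0<l_0<N$, and $w_{l_0}\le z^0_{l_0}$ because $W\ge P^0$. We must have $w_{l_0+1}\le z^0_{l_0}+1$, since otherwise $W_{l_0}$ could be raised by one. So $w_{l_1}\le z^0_{l_0}+2$, which is \eqref{D4}.

$\bullet$ (Step 3) Let $i<N$ be a contact and let $p_i<t<E_{i+1}$. The sites to the left of $t$ contain exactly the particles $1,\dots,i$. Any word of $K$ with the same letters there also has a contact at $i$, and by \eqref{D2} it is empty at $t$. So $t$ is a left-forced zero. The same is true of every $t>p_N$. All remaining sites lie in $[1,E_{l_1}]$ or in one of the intervals $[E_{i+1},p_l]$ of \eqref{D3}.

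Similarly, let $l$ be a contact and let $E_l<t<p_{l+1}$. The sites to the right of $t$ contain exactly the particles $l+1,\dots,N$. Since $P_N$ is constant on $K$, any word of $K$ with the same letters there has a contact at $l$. So $t$ is a right-forced zero. All remaining sites lie in $[1,E_{l_1}]$ or in one of the intervals $[p_{i+1},E_l]$.

In each case, \eqref{D3} and \eqref{D4} show that at most $l_0/q+mM+3$ sites remain. Since $L-l_0/q-mM=(H-\kappa M)/q$, the lemma follows from \eqref{D1}.
\end{proof}

\begin{lemma}\label{L4.3}
There is a constant $C=C(q,m)$ with the following property. Every Krylov sector in the symmetry sector $(L,N,A)$ injects into the set of words, of any length, whose particle number, hole number and area satisfy
\[
\hat N\le\min\{N,\sqrt{2q\kappa A},\kappa H\}+C,\quad \hat H\le\min\{H,\sqrt{2q\kappa A},\kappa N\}+C,\quad\hat A\le A.
\]
\end{lemma}
\begin{proof}
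Delete all left-forced letters. This map is injective on $K$. Indeed, we can recover the word from left to right, because the letters already recovered tell us whether the next site is forced and, if it is, its value.

Deletion does not increase $N$, $H$ or $A$. Each deleted zero removes $q$ holes, so Lemma \ref{L4.2} gives the bound on $\hat H$. The left-forced $q$'s of $n\in K$ correspond to the right-forced zeros of $n^*\in K^*$. So Lemma \ref{L4.2}, applied to $K^*$, gives the bound on $\hat N$.
\end{proof}

\subsection{Size of the largest Krylov sector}
\begin{theorem}\label{T4.1}
Suppose the symmetry sectors satisfy \eqref{A2}, and define $x_*,y_*,\alpha_*$ by \eqref{A3} and \eqref{A4}. Then
\[
\lim_{L\to\infty}\frac1L\log D_{\max}=S(x_*,y_*,\alpha_*).
\]
\end{theorem}
\begin{proof}
$\bullet$ (Step 1: upper bound) There are $O(L^2)$ possible pairs $(\hat N,\hat H)$ in Lemma \ref{L4.3}. Fix one. Pad the corresponding words with $q$'s on the left and $0$'s on the right, so that they have $x_*L+o(L)$ particles and $y_*L+o(L)$ holes. Their area is still at most $A$, so
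\[
\sum_i i\,n_i\le L^2\Big(\alpha+\frac{x_*^2}{2q}+o(1)\Big).
\]
Let $(\mu,\beta)$ correspond to $(x_*,y_*,\alpha_*)$ in Lemma \ref{L2.1}(i). Then $\beta\ge0$, and $\beta=0$ if $\alpha_*<\alpha$. So each padded word has weight
\[
\exp\Big(\sum_i(\mu-\beta i/L)n_i\Big)\ge\exp\Big(L\mu x_*-L\beta\Big(\alpha_*+\frac{x_*^2}{2q}\Big)-o(L)\Big).
\]
The total weight of all words of that length is $\exp(\sum_i\Lambda(\mu-\beta i/L))$. By Lemma \ref{L2.1}(i), the number of padded words is at most $\exp(LS(x_*,y_*,\alpha_*)+o(L))$. The errors are uniform in $(\hat N,\hat H)$.

$\bullet$ (Step 2: a shorter chain) For small $\varepsilon>0$ put
\[
x'=\min\{x,r-\varepsilon,(\kappa-\varepsilon)y\},\quad y'=\min\{y,r-\varepsilon,(\kappa-\varepsilon)x\},\quad\alpha'=\min\Big\{\alpha,\frac{x'y'}{2q}\Big\}.
\]
We have $\max\{x',y'\}<r$. Since $\kappa\ge2$, we also have $\kappa y'>x'$ and $\kappa x'>y'$. Therefore
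\[
2q\kappa\alpha'=\min\{r^2,\kappa x'y'\}>\max\{x',y'\}^2.
\]
Choose $N'\le N$ and $H'\le H$, congruent to $N$ and $H$ modulo $q$, with $N'/L\to x'$ and $H'/L\to y'$. Put $L'=(N'+H')/q$. By Theorem \ref{T3.1}, Lemma \ref{L2.1}(iii) and the homogeneity of $S$, any symmetry sector $(L',N',A')$ with $A'/L^2\to\alpha'$ contains a Krylov sector of size $\exp(LS(x',y',\alpha')+o(L))$.

$\bullet$ (Step 3: embedding) Put $i=(N-N')/q$ and $j=(H-H')/q$. For a word $u$ with $N'$ particles and $H'$ holes, consider the paddings
\[
0^{j'}q^{i}\,u\,0^{j-j'}\quad(0\le j'\le j),\qquad\text{followed by}\qquad 0^{j}q^{i-i'}u\,q^{i'}\quad(0\le i'\le i).
\]
Each padding adds to the area an amount $B$ that does not depend on $u$. Along this list, $B$ goes from $0$ to $(NH-N'H')/q$ in steps of size $O(L)$. Moreover,
\[
0\le\alpha-\alpha'\le\frac{xy-x'y'}{2q}.
\]
So we can choose a padding with $B=(\alpha-\alpha')L^2+o(L^2)$. Take $A'=A-B$. This padding maps the Krylov sector of Step 2 injectively into a single Krylov sector of $(L,N,A)$. Hence $\liminf L^{-1}\log D_{\max}\ge S(x',y',\alpha')$. Let $\varepsilon\to0$ and use the continuity of $S$.
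\end{proof}

\begin{corollary}\label{C4.1}
The limit
\[
R(\nu,\xi)=\lim_{L\to\infty}\frac1L\log\frac{D_{\max}}D=S(x_*,y_*,\alpha_*)-S(x,y,\alpha)
\]
is zero if $\xi\le\xi_c(\nu)$, and strictly negative if $\xi>\xi_c(\nu)$.
\end{corollary}
\begin{proof}
Suppose $\xi\le\xi_c$. Then \eqref{B4} gives $\max\{x,y\}^2\le r^2\le\kappa xy$, so $(x_*,y_*,\alpha_*)=(x,y,\alpha)$. Suppose $\xi>\xi_c$. Then $\max\{x,y\}>r$, so $(x_*,y_*)\ne(x,y)$, and Lemma \ref{L2.1}(ii) applies.
\end{proof}

\section{Difference between unpolarized and polarized sectors}\label{sec:5}
In this section we specialize the formula to $\xi=0$. We then show that the density criterion valid there fails for $\xi>0$.

\subsection{The order parameter at zero polarization}
\begin{corollary}\label{C5.1}
The function $R$ is continuous on the whole range \eqref{A2}. It satisfies $R(q-\nu,\xi)=R(\nu,\xi)$, and
\[
R(\nu,0)=\begin{cases}m\nu\,s(\nu_c)-s(\nu),&0<\nu\le\nu_c,\\0,&\nu_c\le\nu\le q-\nu_c.\end{cases}
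\]
If $\Lambda'(\mu_c)=\nu_c$, then $R(\nu,0)=-m\Lambda(\mu_c)(\nu_c-\nu)+O((\nu_c-\nu)^2)$ as $\nu\uparrow\nu_c$.
\end{corollary}
\begin{proof}
Continuity follows from \eqref{A4} and Lemma \ref{L2.1}(i), and the symmetry follows from \eqref{B2}. Let $\xi=0$ and $\nu\le\nu_c$. Then $\kappa x\le y$ and $r=\sqrt{\kappa xy}$, so
\[
x_*=x,\qquad y_*=\kappa x,\qquad \alpha_*=x_*y_*/(2q).
\]
The corresponding maximizer is the constant $\nu_c$ on an interval of length $m\nu$. The expansion follows from $s'(\nu_c)=-\mu_c$ and $s(\nu_c)=\Lambda(\mu_c)-\mu_c\nu_c$.
\end{proof}

This proves the continuity conjecture of \cite{CSP} for finite $d$. Theorem \ref{T3.1} at $\xi=0$ gives the weakly fragmented side of the phase diagram conjectured there. Formally setting $q=\infty$ and $m=1$ gives $s(\nu_c)=\log4$, in agreement with the growth $4^{\nu L}$ proposed in \cite{PSFHS}.

\subsection{Failure of the local density criterion}
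\begin{corollary}\label{C5.2}
Let $\nu_c<\nu\le q/2$. For all $\xi<\xi_c(\nu)$ close enough to $\xi_c(\nu)$, the equilibrium density is below $\nu_c$ on a positive fraction of the chain. These sectors are nevertheless weakly fragmented.
\end{corollary}
\begin{proof}
Take $\xi=\xi_c(\nu)>0$. Then $\beta>0$, and $t_*\le1/2$ because $\nu\le q/2$. The function $G$ from the proof of Lemma \ref{L3.5} vanishes at both $\tau_0$ and $\tau_1$. If $\rho(1)\ge\nu_c$, then \eqref{C4} would make $G$ strictly increasing. So $\rho(1)<\nu_c$. By continuity this remains true for nearby $\xi$, and Theorem \ref{T3.1} applies when $\xi<\xi_c$.
\end{proof}

\begin{remark}
The reason is that a molten region can hand back a packed block at one end in order to reach further at the other. Thus the transition is governed by the integrated condition \eqref{C3}. For the spin-one model of \cite{MKH,SRVKP}, where $q=2$ and $k=4$, the polarization at half filling ranges up to $1/4$, and the transition is at $\xi_c=1/6$.
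\end{remark}

\section{Summary}\label{sec:6}
We have determined the exponential size of the largest Krylov sector of a dipole-conserving chain, for all finite $d$ and all $k$ with $(d-1)(k-2)\ge3$, at every filling and polarization. Below the curve \eqref{A5}, the layered words attract almost the whole symmetry sector into one Krylov sector. Above it, the conserved barrier compresses every Krylov sector into a shorter chain, and this bound is attained on the exponential scale. On the curve itself we prove that $R=0$, but we do not determine the subexponential behavior of $D_{\max}/D$. We also do not give a complete set of invariants for the smaller Krylov sectors.

\appendix
\section{Proof of Lemma \ref{L2.1}}\label{app:A}
(i) Consider the strictly convex function
\[
\Phi(\mu,\beta)=\int_0^\ell\Lambda(\mu-\beta t)\,dt-\mu x+\beta\Big(\alpha+\frac{x^2}{2q}\Big).
\]
We have $\Lambda(z)\ge\max_{0\le\rho\le q}\rho z$. Since $0<\alpha<xy/q$, the prescribed values of $\int\rho$ and $\int t\rho$ are interior to the set of attainable values. Hence $\Phi$ is coercive.

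At its minimum, $\rho=\Lambda'(\mu-\beta t)$ satisfies the constraints in \eqref{B3}. Any admissible $\tilde\rho$ satisfies
\[
s(\tilde\rho)\le\Lambda(\mu-\beta t)-(\mu-\beta t)\tilde\rho,
\]
with equality only where $\tilde\rho=\rho$. This gives uniqueness and the formula for $S$. Smoothness follows from the implicit function theorem. Finally, $\beta$ has the sign of $x\ell/2-\int t\rho=xy/(2q)-\alpha$.

(ii) Extend the maximizer for $(x',y',\alpha')$ by $q$ on the left and by $0$ on the right. This gives a competitor for $(x,y,\alpha')$ with the same entropy. By (i), it is not optimal if $(x',y')\ne(x,y)$. Also $\partial_\alpha S=\beta\ge0$ for $\alpha\le xy/(2q)$.

(iii) All words of the sector have the same probability, which is $e^{-LS+o(L)}$. So it suffices to bound the mass of the sector from below.

If $\varepsilon_L\to0$ slowly, Hoeffding's inequality shows that the following two properties hold with probability tending to one.
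\begin{itemize}
\item The two sums in \eqref{A1} are within $\varepsilon_LL$ and $\varepsilon_LL^2$ of their target values.
\item For each integer $a$ with $1\le|a|\le L/2$, at least $c_0L$ indices $i$ satisfy $n_i>0$ and $n_{i+a}<q$.
\end{itemize}
For the second property, one uses a family of at least $L/6$ disjoint pairs $(i,i+a)$.

Given such a word, first correct $N$ by changing $o(L)$ letters. Then correct $X$ by displacing $o(L)$ particles, each by at most $L/2$. This is possible because changing one letter destroys at most two of the above pairs for each $a$. The resulting map into the sector is at most $e^{o(L)}$-to-one, and it changes probabilities by a factor $e^{o(L)}$. Hence the sector has mass $e^{-o(L)}$. \qed

\section{Proof of Lemma \ref{L3.4}}\label{app:B}
We use a critical droplet argument of the kind familiar from bootstrap percolation \cite{AL}. For an interval $I$, put
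\[
\Delta(I)=\max_{I'\subset I}\Big|\sum_{i\in I'}n_i-\nu_0|I'|\Big|,
\]
where $I'$ ranges over subintervals. The point $(\nu_0,\nu_0(q-\nu_0)/(2q))$ lies in $\cG$. So Lemma \ref{L3.3} provides $\delta\in(0,1)$ and $\ell_0$ such that:
\begin{itemize}
\item[$(*)$] if the subword on $I$ is molten, $|I|\ge\ell_0$ and $\Delta(I)\le20\delta|I|$, then it stays molten when $I$ is extended by one site at either end.
\end{itemize}

$\bullet$ (Step 1: positive probability) Fix a large $\ell_1\ge\max\{\ell_0,1/\delta\}$. With probability at least $p_0^{\ell_1}$, the first $\ell_1$ letters have heights $\lfloor\nu_0b\rfloor$. That word is layered.

By Hoeffding's inequality and a union bound, the following independent event has probability at least $1/2$: for every $j$, the sum of the next $j$ letters is within $2\delta j+\delta\ell_1$ of $\nu_0j$. On both events, every initial interval $I$ with $|I|\ge\ell_1$ has $\Delta(I)\le4\delta|I|$. By $(*)$, a word of any length at least $\ell_1$ is molten with probability at least $p_1=p_0^{\ell_1}/2$.

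$\bullet$ (Step 2: probability close to one) Let $B$ be a block with $M\le|B|<2M$. Call it \emph{good} if it is molten and $\Delta(B)\le3\delta|B|$. Put $M_1=\lfloor\sqrt M\rfloor$.

With probability at least $1-CM^2e^{-c_0M_1}$, the sum over every $I'\subset B$ is within $2\delta|I'|+\delta M_1$ of $\nu_0|I'|$. In that case $\Delta(I)\le3\delta|I|$ for all $I\subset B$ with $|I|\ge M_1$. By Step 1, with probability at least $1-(1-p_1)^{M_1}$, one of $M_1$ disjoint subblocks of length $M_1$ is molten. By $(*)$, the block $B$ is therefore good with probability tending to one as $M\to\infty$, uniformly over the laws considered.

$\bullet$ (Step 3: exponential bound) Put $\lambda=\delta/(3q)$. Fix $M\ge\ell_0$ so that a block is bad with probability at most $\lambda/8$. Cut the word into blocks with lengths in $[M,2M)$. Outside an event of probability $Ce^{-c_0\ell}$, at most a fraction $\lambda/4$ of the blocks are bad.

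Consider the intervals of blocks in which the fraction of bad blocks exceeds $\lambda$. Their union has a subcover that covers each block at most twice, so it contains at most half of the blocks. Choose a block $B$ outside this union. Then $B$ is good.

Let $I\supset B$ be an interval of sites that meets $j$ blocks. At most $\lambda j$ of them are bad, and $|I|\ge jM/3$. Hence
\[
\Delta(I)\le6\delta Mj+2qM\lambda j\le20\delta|I|.
\]
By $(*)$, the molten block $B$ grows to the whole word. \qed

\end{document}
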